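\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{introA}{Theorem~\ref{th:abelian}}
\newtheorem*{introB}{Theorems~\ref{th:upper} and~\ref{th:lower}}
\newtheorem*{introC}{Theorem~\ref{th:two-groups}}
\newtheorem*{introD}{Corollary~\ref{co:order}}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\stmod}[1]{\mathsf{stmod}(#1)}
\newcommand{\StMod}[1]{\mathsf{StMod}(#1)}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
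\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\iso}{\cong}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Exact values and sharp bounds for ghost numbers of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ghost number of a group algebra is the nilpotency index of the ideal of
stable maps that vanish in Tate cohomology. We determine it for every abelian
$p$-group, for every group with a direct factor $C_p$ and of $p$-power order,
for the $2$-groups of maximal class and for the extraspecial $2$-groups.
For an arbitrary non-trivial $p$-group whose group algebra has radical length
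$t$, we show that the ghost number lies between $\lfloor t/2\rfloor$ and
$t-\lceil p/2\rceil$. Both bounds are attained by infinitely many groups at
each prime. We also settle the remaining cases of the conjecture of Christensen
and Wang on the extreme ghost numbers of groups of a given order.
The upper bounds come from a new method, which detects a composite of ghosts by
the trace of a square-zero matrix and needs no classification of modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a non-trivial finite $p$-group, and let $k$ be a field of
characteristic $p$. A map of $kG$-modules is a \dfn{ghost} if Tate cohomology
sends it to zero. The analogue of Freyd's generating hypothesis~\cite{Freyd}
would say that ghosts between finitely generated modules are stably trivial,
but this is true only for $C_2$ and $C_3$~\cite{BCCM}. Chebolu, Christensen and
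Min\'a\v{c}~\cite{CCM} therefore introduced the \dfn{ghost number} $\gn(kG)$,
the least $l$ for which all composites of $l$ ghosts between finitely generated
modules are stably trivial. If only the first module has to be finitely
generated, one obtains the \dfn{generating number} $\gen(kG)$. Both are smaller
than the radical length $t(G)$ of $kG$.

Few exact values are known. The cyclic groups and the abelian $2$-groups with a
direct factor $C_2$ were treated in~\cite{CCM}. Christensen and Wang~\cite{CW}
proved that $k(C_3\times C_3)$ has ghost number $3$, and they also handled
$C_3\times C_{3^a}$, $C_4\times C_{2^a}$ and the dihedral $2$-groups.
Altunbulak Aksu and Green added all $2$-groups with a direct factor
$C_2$~\cite{AG1} and the quaternion group $Q_8$~\cite{AG2}. The main difficulty
is to improve the upper bound $t(G)-1$. In~\cite{CW} and~\cite{AG2} this is done
by classifying the modules over a suitable tame algebra. For $C_p\times C_p$
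with $p$ odd, that method places the ghost number between $3(p-1)/2$ and
$2p-3$.

Our first result gives the answer for all abelian groups. It says that the
lower bound of~\cite[Section~4.3]{CW} is always exact.

\begin{introA}
Let $G=C_{n_1}\times\cdots\times C_{n_m}$ be an abelian $p$-group, with
$2\leq n_1\leq\cdots\leq n_m$. Then
\[
\gn(kG)=\gen(kG)=\lfloor n_1/2\rfloor+(n_2-1)+\cdots+(n_m-1).
\]
\end{introA}

For general $G$, the bounds in~\cite{CW} are
$t(G)/3\leq\gn(kG)\leq\gen(kG)\leq t(G)-1$, with $1/2$ in place of $1/3$ when
$p=2$. Its authors expected a lower bound close to $t(G)/2$ at odd primes as
well. We obtain the sharp form of both inequalities.

\begin{introB}
For every non-trivial $p$-group $G$,
\[
\lfloor t(G)/2\rfloor\leq\gn(kG)\leq\gen(kG)\leq t(G)-\lceil p/2\rceil .
\]
If $G$ is cyclic, then both numbers equal the lower bound. If $C_p$ is a direct
factor of $G$, then both equal the upper bound.
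\end{introB}

The next result includes the dihedral computation of~\cite{CW} and the main
theorem of~\cite{AG2} as special cases.

\begin{introC}
Let $p=2$. If $G$ is dihedral, semidihedral or generalized quaternion of order
$4q\geq 8$, then $\gn(kG)=\gen(kG)=q+1$. If $G$ is extraspecial of order
$2^{2m+1}$, then $\gn(kG)=\gen(kG)=2m+1$.
\end{introC}

Christensen and Wang conjectured that, among the groups of order $p^r$, the
elementary abelian group has the smallest ghost number and the cyclic group has
the largest. The second half was proved in~\cite{AG1}. So was the first half,
except for the extraspecial groups of odd exponent $p$ and for the extraspecial
groups of order $p^3$ and exponent $p^2$ with $p\in\{3,5\}$. We prove the first
half for all groups, and so complete the proof of the conjecture.

\begin{introD}
If $G$ has order $p^r$, with $r\geq1$, then
\[
(r-1)(p-1)+\lfloor p/2\rfloor=\gn(kC_p^r)\leq\gn(kG)\leq\gn(kC_{p^r})
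=\lfloor p^r/2\rfloor .
\]
\end{introD}

\medskip

Here is the plan of the paper. Section~\ref{se:background} collects the results
that we quote. Section~\ref{se:traces} develops the method. In
Section~\ref{ss:detect} we show that a non-trivial composite of $l$ ghosts gives
a product of $l+1$ matrices over the radical of $kG$ whose trace is detected by
the symmetrizing form. This product has square zero, and the vanishing of its
square follows formally from \emph{quadratic} relations among the factors.
These relations survive, to high order, when $kG$ is replaced by a much simpler
algebra, such as a polynomial ring. In Section~\ref{ss:square-zero} we show
that if the square of a matrix vanishes to order $c$, then its trace vanishes to
order $c/2$. Section~\ref{ss:lifts} combines these facts into a criterion for
upper bounds.

Section~\ref{se:pgroups} contains the applications. The simpler algebra is a
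polynomial ring in Section~\ref{ss:abelian}, the enveloping algebra of a Lie
algebra in Section~\ref{ss:upper}, and a Clifford algebra in
Section~\ref{ss:two-groups}. The general lower bounds are proved in
Sections~\ref{ss:lower} and~\ref{ss:order}. All of our lower bounds use the
ghosts that Christensen and Wang construct from a cyclic normal subgroup; what
we add is the choice of subgroup and the estimate that goes with it.

\medskip

It is also conjectured in~\cite{CW} that the ghost number and the generating
number always coincide. Our computations confirm this for each of the families
above, but we do not prove it in general. Nor do we have a formula for all
$p$-groups. A natural next case is the following.

\begin{question}
What are the ghost numbers of the extraspecial groups of odd order?
\end{question}

\section{Background}\label{se:background}

In this section we fix notation and state the results from the literature on
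which our proofs depend. Throughout, $G$ is a non-trivial finite $p$-group and
$k$ is any field of characteristic $p$.

\subsection{Ghosts in the stable module category}

We use right modules, so a map between finitely generated free modules is a
matrix acting on column vectors. A map is \dfn{stably trivial} if it factors
through a projective module. Dividing out these maps gives the stable category
$\StMod{kG}$. Since $G$ is a $p$-group, the thick subcategory generated by $k$
is the stable category $\stmod{kG}$ of finitely generated modules, so the
definitions in the introduction agree with those of~\cite{CW}.

Write $J$ for the radical of $kG$, write $t=t(G)$ for its nilpotency index, and
put $s=t-1$. Then $J^s=\soc(kG)$ is spanned by $\sigma=\sum_{g\in G}g$. For
$0\neq x\in kG$, let $\ord(x)$ be the largest $a$ with $x\in J^a$. Let
$\lambda\colon kG\to k$ be the coefficient of the identity element. The bilinear
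form $\lambda(xy)$ is symmetric and non-degenerate.

Every module is the direct sum of a free module and a \dfn{projective-free}
module, that is, one annihilated by $\sigma$.

\begin{lem}[{\cite{CCM}; see also \cite[Section~4.1]{CW}}]\label{le:known}
\
\begin{enumerate}[(a)]
\item We have $\gn(kG)\leq\gen(kG)\leq t-1$.
\item If $f\colon M\to N$ is a ghost between projective-free modules, of
arbitrary dimension, then $f(\soc M)=0$ and $f(M)\subseteq\rad N$.
\end{enumerate}
\end{lem}

\subsection{Jennings bases}

The dimension subgroups of $G$ are $\Gamma_i=\{g\in G\mid g-1\in J^i\}$. They
satisfy $\Gamma_1=G$ and
\begin{equation}\label{eq:recursion}
\Gamma_i=[\Gamma_{i-1},G]\,\Gamma_{\lceil i/p\rceil}^{\,p}\qquad(i\geq2).
\end{equation}
The \dfn{weight} of $g\neq1$ is $\ord(g-1)$. Choose elements $g_1,\dots,g_r$, of
weights $w_1\leq\cdots\leq w_r$, such that for each $i$ those of weight $i$ give
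a basis of the elementary abelian group $\Gamma_i/\Gamma_{i+1}$. Thus $|G|=p^r$.
Put $X_j=g_j-1$. We refer to~\cite[Section~3.14]{Benson}
for~\eqref{eq:recursion} and for an account of the following theorem.

\begin{thm}[Jennings, Hill, Lazard, Quillen
\cite{Jennings,Hill,Lazard,Quillen}]\label{th:jennings}
\
\begin{enumerate}[(a)]
\item The monomials $X^\alpha=X_1^{\alpha_1}\cdots X_r^{\alpha_r}$ with
$0\leq\alpha_j<p$ and $\sum\alpha_jw_j\geq a$ form a basis of $J^a$.
In particular, $s=(p-1)\sum w_j$.
\item For $0\leq a\leq t$, the left and right annihilators of $J^a$ both equal
$J^{t-a}$.
\item Commutators and $p$-th powers make
$\fg=\bigoplus_i\Gamma_i/\Gamma_{i+1}$ into a graded restricted Lie algebra over
$\mathbb{F}_p$, generated by its degree one part.
\end{enumerate}
\end{thm}

By (b), the orthogonal complement of $J^a$ under $\lambda(xy)$ is $J^{t-a}$.
Hence $\lambda$ induces perfect pairings
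\begin{equation}\label{eq:pairing}
J^a/J^{a+1}\times J^{s-a}/J^{s-a+1}\longrightarrow k .
\end{equation}

\subsection{Ghosts from cyclic normal subgroups}

We will use the following result of Christensen and Wang in this numerical
form.

\begin{pro}[{\cite[Section~4.5]{CW}}]\label{pr:cyclic-normal}
Let $\langle g\rangle$ be a cyclic normal subgroup of $G$ of order $n>1$. Then
\[
\gn(kG)\geq t-\ord\bigl((g-1)^{\lceil n/2\rceil}\bigr).
\]
\end{pro}

\begin{proof}
Put $x=(g-1)^{\lceil n/2\rceil}$. The module $M=x\,kG$ is induced from the
indecomposable $k\langle g\rangle$-module of dimension $\lfloor n/2\rfloor$.
The theorem in~\cite[Section~4.5]{CW} states that the ghost length of such a
module equals its radical length. In particular, this radical length is at most
$\gn(kG)$. By Theorem~\ref{th:jennings}(b), $MJ^a=xJ^a$ vanishes exactly when
$a\geq t-\ord(x)$.
\end{proof}

\section{Ghosts and traces}\label{se:traces}

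The aim of this section is Theorem~\ref{th:criterion}, from which all of our new
upper bounds follow. Its two ingredients are proved in
Sections~\ref{ss:detect} and~\ref{ss:square-zero}.

\subsection{Detecting a composite of ghosts}\label{ss:detect}

For an endomorphism $\theta$ of a finitely generated free $kG$-module, let
$\tr\theta\in kG$ be the sum of the diagonal entries of its matrix, and put
$\Tr\theta=\lambda(\tr\theta)$. The symmetry of $\lambda$ gives
$\Tr(\theta\theta')=\Tr(\theta'\theta)$ whenever both composites are defined.

The first lemma is an explicit form of Auslander--Reiten duality, or Tate
duality, for a symmetric algebra; compare~\cite{Linckelmann}. Auslander--Reiten
theory was applied to ghosts in~\cite{CaCM} and~\cite[Section~3]{CW}.

\begin{lem}\label{le:duality}
Let $f\colon M\to N$ be a stably non-trivial map of finitely generated modules,
and let $\epsilon\colon F\to M$ be a surjection from a finitely generated free
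module. Then there is a map $b\colon N\to F$ with $\epsilon b=0$ and
$\Tr(bf\epsilon)\neq0$.
\end{lem}

\begin{proof}
For each finitely generated module $L$, composition with $\lambda$ is an
isomorphism $\Hom_{kG}(L,kG)\iso\Hom_k(L,k)$. It follows that
$(a,b)\mapsto\Tr(ba)$ is a perfect pairing between $\Hom_{kG}(F,N)$ and
$\Hom_{kG}(N,F)$. Since $\epsilon$ is onto, $f\epsilon$ lies outside the
subspace of maps $f'\epsilon$ with $f'$ stably trivial. So there is a $b$ that
pairs to zero with this subspace but not with $f\epsilon$. For any module maps
$\mu\colon M\to kG$ and $\nu\colon kG\to N$, we then have
\[
0=\Tr(b\nu\mu\epsilon)=\Tr(\mu\epsilon b\nu)
 =(\lambda\mu)\bigl(\epsilon b(\nu(1))\bigr).
\]
Here $\lambda\mu$ is an arbitrary linear form on $M$ and $\nu(1)$ is an
arbitrary element of $N$. Hence $\epsilon b=0$.
\end{proof}

\begin{pro}\label{pr:matrices}
Suppose that $0\leq l<\gen(kG)$. Then there are finite matrices
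$d_0,\dots,d_l$, $\phi_1,\dots,\phi_l$ and $\psi_1,\dots,\psi_l$ with entries in
$J$, and a finite matrix $\beta$ with entries in $kG$, such that
\begin{equation}\label{eq:relations}
d_i\phi_i=\psi_id_{i-1}\quad(1\leq i\leq l),\qquad d_0\beta d_l=0,
\end{equation}
and $\Tr(\beta d_l\phi_l\cdots\phi_1)\neq0$.
\end{pro}

\begin{proof}
Choose ghosts $f_i\colon M_{i-1}\to M_i$, for $1\leq i\leq l$, between
projective-free modules, such that $M_0$ is finitely generated and the
composite $f\colon M_0\to M_l$ is stably non-trivial. By
Lemma~\ref{le:known}(b),
\begin{equation}\label{eq:soc-rad}
f_i(\soc M_{i-1})=0\quad\text{and}\quad f_i(M_{i-1})\subseteq M_iJ .
\end{equation}
These are the only properties of ghosts that we use. For $i=1,\dots,l$ in turn,
replace $M_i$ by a finitely generated submodule that is large enough for the
second condition to persist. The first condition, projective-freeness and the
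stable non-triviality of $f$ are all unaffected. So we may assume that every
$M_i$ is finitely generated.

Let $\epsilon_i\colon F_i\to M_i$ be a projective cover, and let
$\iota_i\colon M_i\to E_i$ be an injective hull. Both $F_i$ and $E_i$ are
finitely generated and free. Put $d_i=\iota_i\epsilon_i$, and choose
$\phi_i\colon F_{i-1}\to F_i$ and $\psi_i\colon E_{i-1}\to E_i$ with
\[
\epsilon_i\phi_i=f_i\epsilon_{i-1}\quad\text{and}\quad
\psi_i\iota_{i-1}=\iota_if_i .
\]
Then $d_i\phi_i=\psi_id_{i-1}$. A map between free modules has its entries in
$J$ if its image lies in the radical, and also if it kills the socle. The first
condition holds for $\phi_i$, by~\eqref{eq:soc-rad} and the equality
$\epsilon_i^{-1}(M_iJ)=F_iJ$. The second holds for $\psi_i$,
by~\eqref{eq:soc-rad} and the equality
$\soc E_{i-1}=\iota_{i-1}(\soc M_{i-1})$. It also holds for $d_i$, since
$M_i\sigma=0$.

Finally, apply Lemma~\ref{le:duality} to $f$ and $\epsilon_0$ to get
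$b\colon M_l\to F_0$. As $F_0$ is injective, $b=\beta\iota_l$ for some
$\beta\colon E_l\to F_0$. Then
$d_0\beta d_l=\iota_0\epsilon_0b\epsilon_l=0$ and
$\beta d_l\phi_l\cdots\phi_1=bf\epsilon_0$.
\end{proof}

For matrices over any ring, the relations~\eqref{eq:relations} force the
product $\Theta=\beta d_l\phi_l\cdots\phi_1$ to have square zero. Indeed,
\begin{equation}\label{eq:square}
\Theta^2=\beta\,\psi_l\cdots\psi_1\,(d_0\beta d_l)\,\phi_l\cdots\phi_1=0 .
\end{equation}

\subsection{Traces of square-zero matrices}\label{ss:square-zero}

For $c\geq1$, put $\Lambda_c=k[h]/(h^c)$. For a ring $A$, we write $[A,A]$ for
the additive span of the commutators.

\begin{lem}\label{le:square-zero}
Let $A$ be a $\Lambda_c$-algebra that is free as a $\Lambda_c$-module, and
suppose that $A/hA$ is a simple Artinian ring. If $\Theta$ is a square matrix
over $A$ with $\Theta^2=0$, then
\[
\tr\Theta\in h^{\lceil c/2\rceil}A+[A,A].
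\]
\end{lem}

\begin{proof}
Matrix units lift modulo the nilpotent ideal $hA$, so $A$ is a matrix algebra
over a $\Lambda_c$-algebra $A'$ such that $A'/hA'$ is a division ring. The
algebra $A'$ is again free over $\Lambda_c$. We can view $\Theta$ as a larger
matrix over $A'$, and the two traces correspond under the isomorphism
$A/[A,A]\iso A'/[A',A']$. So we may assume that $A/hA$ is a division ring.

Now every element of $A$ is a unit times $h^a$ for some $0\leq a\leq c$. Row and
column operations therefore give $\Theta=P\Delta Q$, where $P$ and $Q$ are
invertible and $\Delta$ is diagonal with entries $h^{a_i}$. Conjugation does not
change the trace modulo $[A,A]$, so we may assume that $\Theta=\Delta V$ with
$V$ invertible. From $\Theta^2=0$ we get $\Delta V\Delta=0$, and hence
$h^{2a_i}V_{ii}=0$ for each $i$.

Consider the diagonal entry $\Theta_{ii}=h^{a_i}V_{ii}$. If $2a_i\geq c$, it
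lies in $h^{\lceil c/2\rceil}A$. If $2a_i<c$, then freeness gives
$V_{ii}\in h^{c-2a_i}A$, and so
$\Theta_{ii}\in h^{c-a_i}A\subseteq h^{\lceil c/2\rceil}A$.
\end{proof}

\subsection{Lifts of the Rees algebra}\label{ss:lifts}

We keep track of powers of the radical by means of the \dfn{Rees algebra}
\[
\cR=\bigoplus_{a\in\mathbb{Z}}J^aT^a\subseteq kG[T,T^{-1}],
\]
where $J^a=kG$ for $a\leq0$. It is graded by the exponent of $T$. Put
$h=T^{-1}$, an element of degree $-1$. By Theorem~\ref{th:jennings}(a), $\cR$ is
a free $k[h]$-module on the elements $X^\alpha T^{\sum\alpha_jw_j}$. Thus
\[
R_c=\cR/h^c\cR
\]
is a graded $\Lambda_c$-algebra that is free of rank $|G|$. Its degree $a$ part
is $J^a/J^{a+c}$. In particular, $R_1$ is the associated graded algebra
$\gr kG$.

The rule
\[
xT^a\longmapsto\lambda(x)\,h^{s-a}\qquad(x\in J^a,\ a\leq s)
\]
defines a $\Lambda_c$-linear map $\lambda_c\colon R_c\to\Lambda_c$. It has
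degree $-s$ and vanishes on commutators. By~\eqref{eq:pairing}, the bilinear
form $\lambda_1(xy)$ on $\gr kG$ is non-degenerate.

\begin{de}\label{de:lift}
A \dfn{lift of order $c$} of $kG$ is a graded $\Lambda_c$-algebra $B$, together
with homogeneous central elements $y_1,\dots,y_m$ of degree at least $c+2$ and
an isomorphism $B/(y_1,\dots,y_m)\iso R_c$ of graded $\Lambda_c$-algebras, such
that the following hold.
\begin{enumerate}[(i)]
\item The subalgebra $Z=\Lambda_c[y_1,\dots,y_m]$ is a polynomial ring over
$\Lambda_c$, and $B$ has a finite homogeneous basis as a $Z$-module.
\item The ring $(B/hB)\otimes_{k[y]}k(y)$ is simple, where
$k[y]=k[y_1,\dots,y_m]$ and $k(y)$ is its field of fractions.
\item There is a $Z$-linear map $\tau\colon B\to Z$ of degree $-s$ that vanishes
on commutators and induces a non-zero map $\gr kG\to k$.
\end{enumerate}
\end{de}

If $B$ is a lift of order $c$ and $1\leq c'\leq c$, then $B/h^{c'}B$ is a lift
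of order $c'$.

\begin{thm}\label{th:criterion}
If $kG$ has a lift of order $c$, then $\gen(kG)\leq t-1-\lceil c/2\rceil$.
\end{thm}

\begin{proof}
Let $B$ be a lift, let $\pi\colon B\to R_c$ be the quotient map, and put
$e=\lceil c/2\rceil$. We make three preliminary observations.

First, \emph{$\pi$ is bijective in degrees at most $2$.} A homogeneous $Z$-basis
of $B$ reduces to a $k$-basis of $\gr kG$, so its elements have non-negative
degrees. Hence $B$ is concentrated in degrees at least $1-c$, and the ideal
$(y_1,\dots,y_m)$ is concentrated in degrees at least $(c+2)+(1-c)=3$.

Second, \emph{every square-zero matrix $\Theta$ over $B$ satisfies
$\tau(\tr\Theta)\in h^eZ$.} The algebra $A=B\otimes_{k[y]}k(y)$ is free of
finite rank over $Z'=k(y)[h]/(h^c)$. By (ii), it satisfies the hypotheses of
Lemma~\ref{le:square-zero}. The map $\tau$ extends to a $Z'$-linear map
$A\to Z'$ that vanishes on commutators. Therefore
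$\tau(\tr\Theta)\in h^eZ'\cap Z=h^eZ$.

Third, let $\bar\tau\colon R_c\to\Lambda_c$ be the map induced by $\tau$. Then
\emph{there is a central element $\zeta\in R_c$ of degree $0$ with
$\lambda_c(x)=\bar\tau(\zeta x)$ for all $x$.} Since $J^s$ is one-dimensional,
(iii) shows that $\bar\tau$ reduces modulo $h$ to a non-zero multiple of
$\lambda_1$. So the homogeneous map $R_c\to\Hom_{\Lambda_c}(R_c,\Lambda_c)$
given by $x\mapsto\bar\tau(x\,\cdot\,)$ is bijective modulo $h$, and hence
bijective. This provides $\zeta$, of degree $0$. For all $x,x'\in R_c$ we have
\[
\bar\tau(\zeta xx')=\lambda_c(xx')=\lambda_c(x'x)=\bar\tau(\zeta x'x)
=\bar\tau(x\zeta x'),
\]
so $\zeta x=x\zeta$.

Now put $l=\gen(kG)-1$, and take the matrices of Proposition~\ref{pr:matrices}.
The matrices $d_iT$, $\phi_iT$ and $\psi_iT$ have degree $1$ over $R_c$, and
$\beta$ has degree $0$. Lift them, and $\zeta$, to $B$, preserving degrees, and
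denote the lifts by tildes. The relations~\eqref{eq:relations} have degree $2$,
so by the first observation they hold in $B$. For the same reason,
$\tilde\zeta$ commutes with all elements of $B$ of degree $0$ or $1$.
By~\eqref{eq:square}, the matrix
\[
\Theta=\tilde\zeta\,\tilde\beta\,\tilde d_l\,\tilde\phi_l\cdots\tilde\phi_1
\]
has square zero. Thus $\tau(\tr\Theta)\in h^eZ$.

Let $\kappa=\Tr(\beta d_l\phi_l\cdots\phi_1)$, a non-zero element of $k$. Note
that $l+1\leq s$. Setting the $y_j$ equal to zero and using the third
observation, we find that
\[
\kappa\,h^{s-l-1}
=\lambda_c\bigl(\tr(\beta d_l\phi_l\cdots\phi_1)\,T^{l+1}\bigr)
=\bar\tau(\pi(\tr\Theta))\in h^e\Lambda_c .
\]
As $e\leq c$, this forces $s-l-1\geq e$. That is, $\gen(kG)\leq s-e$.
\end{proof}

\begin{rmk}
The conditions~\eqref{eq:soc-rad} say only that $f_i$ is zero on $\hat H^0$ and
$\hat H^{-1}$. So the bound of Theorem~\ref{th:criterion} applies to composites
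of maps with this weaker property.
\end{rmk}

\section{Ghost numbers of $p$-groups}\label{se:pgroups}

We now construct lifts. We treat abelian groups in Section~\ref{ss:abelian},
arbitrary groups of odd order in Section~\ref{ss:upper}, and several families of
$2$-groups in Section~\ref{ss:two-groups}. The last two sections deal with lower
bounds.

\subsection{Abelian $p$-groups}\label{ss:abelian}

\begin{thm}\label{th:abelian}
Let $G=C_{n_1}\times\cdots\times C_{n_m}$ be an abelian $p$-group, with
$2\leq n_1\leq\cdots\leq n_m$. Then
\[
\gn(kG)=\gen(kG)=t-\lceil n_1/2\rceil
=\lfloor n_1/2\rfloor+(n_2-1)+\cdots+(n_m-1).
\]
\end{thm}

\begin{proof}
Let $a_i$ generate $C_{n_i}$, and put $Y_i=a_i-1$. Then
$kG=k[Y_1,\dots,Y_m]/(Y_1^{n_1},\dots,Y_m^{n_m})$, and $J^a$ is spanned by the
monomials of degree at least $a$. Hence $s=\sum(n_i-1)$.
Proposition~\ref{pr:cyclic-normal}, applied to $\langle a_1\rangle$, gives
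$\gn(kG)\geq t-\lceil n_1/2\rceil$. If $n_1=2$, then Lemma~\ref{le:known}(a)
gives the matching upper bound.

Suppose that $n_1\geq3$, and put $c=n_1-2$. With $x_i=Y_iT$, we have
\[
R_c=\Lambda_c[x_1,\dots,x_m]/(x_1^{n_1},\dots,x_m^{n_m}).
\]
Let $B$ be the polynomial ring $\Lambda_c[x_1,\dots,x_m]$, and let
$y_i=x_i^{n_i}$, which has degree $n_i\geq c+2$. The monomials $x^\alpha$ with
$0\leq\alpha_i<n_i$ form a basis of $B$ over $Z$. The ring in
Definition~\ref{de:lift}(ii) is the field $k(x_1,\dots,x_m)$. For $\tau$ we take
the coefficient of $x_1^{n_1-1}\cdots x_m^{n_m-1}$ with respect to this basis.
So $B$ is a lift of order $c$, and Theorem~\ref{th:criterion} gives
\[
\gen(kG)\leq t-1-\lceil(n_1-2)/2\rceil=t-\lceil n_1/2\rceil .\qedhere
\]
\end{proof}

For example, $k(C_p\times C_p)$ has ghost number $3(p-1)/2$ for every odd prime
$p$.

\subsection{An upper bound for all $p$-groups}\label{ss:upper}

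Quillen~\cite{Quillen} showed that $\gr kG$ is a restricted enveloping algebra.
Using truncated logarithms, we show that this description extends to $R_{p-2}$.
The ordinary enveloping algebra then provides a lift. The form $\tau$ below is
modelled on the classical symmetrizing form of a restricted enveloping
algebra~\cite{Berkson,Schue}. Since our base ring is not a field, we check its
properties directly.

\begin{pro}\label{pr:enveloping}
If $p$ is odd, then $kG$ has a lift of order $p-2$.
\end{pro}

\begin{proof}
Put $c=p-2$ and $\Lambda=\Lambda_c$.

\smallskip\noindent
\textbf{Step 1: The Lie algebra.}
The $a$-th power of the radical of $k(G\times G)$ is
$\sum_iJ^i\otimes J^{a-i}$. So the Rees algebra of $k(G\times G)$ is
$\cR\otimes_{k[h]}\cR$, and the diagonal map of $G$ induces a
$\Lambda$-algebra map $\Delta\colon R_c\to R_c\otimes_\Lambda R_c$. Define
\[
L(X)=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}X^i}{i}
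\qquad\text{and}\qquad x_j=L(X_j)\,T^{w_j}\in R_c .
\]
By the functional equation of the logarithm, every term of the polynomial
$L(X+Y+XY)-L(X)-L(Y)$ has total degree at least $p$. Since
$\Delta(X_j)=X_j\otimes1+1\otimes X_j+X_j\otimes X_j$, the difference
$\Delta(x_j)-x_j\otimes1-1\otimes x_j$ is divisible by $h^{(p-1)w_j}$, and is
therefore zero. That is, $x_j$ is primitive.

Modulo $h$, we have $x_j\equiv X_jT^{w_j}$. So the monomials
$x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ with $0\leq\alpha_j<p$ form a
$\Lambda$-basis of $R_c$. In the formula
\[
\Delta(x^\alpha)=\sum_{0\leq\gamma\leq\alpha}\ \prod_j\binom{\alpha_j}{\gamma_j}\,
x^\gamma\otimes x^{\alpha-\gamma},
\]
all of the coefficients are units. It follows that the set of primitive
elements is exactly $\fL=\bigoplus_j\Lambda x_j$. Hence $\fL$ is closed under
commutators and $p$-th powers.

\smallskip\noindent
\textbf{Step 2: The enveloping algebra.}
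Let $B$ be the universal enveloping algebra of $\fL$ over $\Lambda$, graded by
means of the grading of $\fL$. Write $\xi_j$ for the image of $x_j$ in $B$, and
write $\xi_j^{[p]}$ for the image of $x_j^p\in\fL$. The element
\[
y_j=\xi_j^p-\xi_j^{[p]}
\]
is central, because $(\ad x_j)^p=\ad(x_j^p)$ on $\fL$. It has degree
$pw_j\geq c+2$, and the natural map $B\to R_c$ sends it to zero.

Let $B^{\leq i}$ be the $\Lambda$-span of the products of at most $i$ elements
of $\fL$. Since $\fL$ is free over $\Lambda$, the Poincar\'e--Birkhoff--Witt
theorem identifies the associated graded algebra of this filtration with the
symmetric algebra of $\fL$. The leading term of $y_j$ is $\xi_j^p$. Thus the
elements
\begin{equation}\label{eq:pbw}
y^\gamma\xi^\alpha\qquad\text{with }0\leq\alpha_j<p\text{ and }
p|\gamma|+|\alpha|\leq i
\end{equation}
form a $\Lambda$-basis of $B^{\leq i}$, where $|\cdot|$ denotes the sum of the
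entries. This proves (i) of Definition~\ref{de:lift}. It also shows that
$B/(y_1,\dots,y_r)\to R_c$ sends a basis to a basis.

The ring $B/hB$ is the enveloping algebra of a Lie algebra over $k$, so it is a
domain. Its localization in (ii) is a domain of finite dimension over $k(y)$,
and hence a division ring.

\smallskip\noindent
\textbf{Step 3: The form $\tau$.}
Let $\omega=(p-1,\dots,p-1)$, and let $\tau\colon B\to Z$ be the coefficient of
$\xi^\omega$ with respect to the $Z$-basis $\{\xi^\alpha\mid 0\leq\alpha_j<p\}$.
It has degree $-s$, and it induces a non-zero form on $\gr kG$. The identity
$[ab,b']=[a,bb']+[b,b'a]$ reduces the vanishing of $\tau$ on commutators to the
statement that $\tau([\xi_j,\xi^\alpha])=0$ for every $j$ and every basis
element $\xi^\alpha$.

By~\eqref{eq:pbw}, $\tau$ vanishes on $B^{\leq|\omega|-1}$, and on
$B^{\leq|\omega|}$ it gives the coefficient of $\xi^\omega$ in the leading term.
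As $[\xi_j,\xi^\alpha]\in B^{\leq|\alpha|}$, only $\alpha=\omega$ needs
attention. The leading term of $[\xi_j,\xi^\omega]$ is found by applying the
derivation $\ad x_j$ to $\xi^\omega$ in the symmetric algebra. The coefficient
of $\xi^\omega$ in the result is $p-1$ times the trace of $\ad x_j$ on $\fL$.
That trace is an element of $\Lambda$ of degree $w_j>0$, so it is zero.
\end{proof}

\begin{thm}\label{th:upper}
For every non-trivial $p$-group $G$, we have $\gen(kG)\leq t-\lceil p/2\rceil$.
If $G=H\times C_p$, then
\[
\gn(kG)=\gen(kG)=t-\lceil p/2\rceil=t(H)+\lfloor p/2\rfloor-1 .
\]
\end{thm}

\begin{proof}
For $p=2$, the inequality is Lemma~\ref{le:known}(a). For odd $p$, it follows
from Proposition~\ref{pr:enveloping} and Theorem~\ref{th:criterion}, since
$1+\lceil(p-2)/2\rceil=\lceil p/2\rceil$.

If $G=H\times\langle g\rangle$ with $g$ of order $p$, then $t=t(H)+p-1$.
Projecting onto $k\langle g\rangle$ shows that
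$\ord((g-1)^{\lceil p/2\rceil})=\lceil p/2\rceil$. Now apply
Proposition~\ref{pr:cyclic-normal}.
\end{proof}

The case $p=2$ of the last statement was already known~\cite{AG1}.

\subsection{Groups of maximal class and extraspecial groups at the prime $2$}
\label{ss:two-groups}

In this section $p=2$, and the lifts are Clifford algebras.

\begin{lem}\label{le:clifford}
Suppose that $|G|=4^mq$, and let $1\leq c\leq2q-2$. Let $u$ be a variable of
degree $2$, let $a_1,\dots,a_{2m}\in\Lambda_c[u]$ be homogeneous of degree $2$,
and let $(b_{ij})$ be an invertible alternating $2m\times2m$ matrix over $k$.
Let $B$ be the $\Lambda_c[u]$-algebra with generators $\xi_1,\dots,\xi_{2m}$ of
degree $1$ and relations
\[
\xi_i^2=a_i,\qquad \xi_i\xi_j+\xi_j\xi_i=b_{ij}u .
\]
If there is a surjection $B\to R_c$ of graded $\Lambda_c$-algebras that kills
$y_1=u^q$, then $B$ is a lift of order $c$.
\end{lem}

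\begin{proof}
The algebra $B$ is the Clifford algebra of a quadratic form over
$\Lambda_c[u]$, so the $4^m$ square-free ordered monomials in the $\xi_i$ form a
basis over $\Lambda_c[u]$. This gives (i). It also shows that $B/(y_1)$ is free
of rank $|G|$ over $\Lambda_c$, so $B/(y_1)\iso R_c$. The degree of $y_1$ is
$2q\geq c+2$.

The ring in (ii) is the Clifford algebra over $k(u)$ of an even-dimensional
quadratic form whose polar form is non-degenerate. Such an algebra is central
simple.

For (iii), let $\tau$ be the coefficient of $u^{q-1}\xi_1\cdots\xi_{2m}$ with
respect to the monomial basis of $B$ over $Z$. This basis element has the
largest degree, which must be $s$. The derivation $[\xi_i,-]$ sends each $\xi_j$
into $\Lambda_c[u]$. So its image is spanned over $\Lambda_c[u]$ by square-free
monomials in fewer than $2m$ of the generators, and $\tau$ vanishes on it. As in
Step~3 above, $\tau$ vanishes on all commutators.
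\end{proof}

The next proof replaces explicit presentations of the group algebras, such as
Dade's presentation~\cite{Dade} used in~\cite{AG2}, by a congruence that holds
over every field of characteristic $2$.

\begin{thm}\label{th:two-groups}
Let $p=2$.
\begin{enumerate}[(a)]
\item If $G$ is dihedral, semidihedral or generalized quaternion of order
$4q\geq8$, then $\gn(kG)=\gen(kG)=q+1$.
\item If $G$ is extraspecial of order $2^{2m+1}$, then
$\gn(kG)=\gen(kG)=2m+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\langle g\rangle$ be a cyclic subgroup of index $2$, and let $z=g^q$,
which generates the centre. From~\eqref{eq:recursion} we get
$\Gamma_i=\langle g^{2^j}\rangle$ for $2^{j-1}<i\leq2^j$ and $j\geq1$. So the
weights are $1,1,2,4,\dots,q$, and $t=2q+1$. The element $z$ has weight $q$, and
Proposition~\ref{pr:cyclic-normal} gives $\gn(kG)\geq q+1$. By
Theorem~\ref{th:criterion}, it remains to find a lift of order $c=2q-3$.

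Choose $a\notin\langle g\rangle$, and put $b=a^{-1}g$ and $g'=a^{-1}ga$. Then
$a$ and $b$ generate $G$, and their squares lie in $\{1,z\}$. Moreover, $g'$ is
$g^{-1}$ or, in the semidihedral case, $zg^{-1}$. In both cases $g'g^{-1}$
generates $\langle g^2\rangle$. Put $X=a+1$ and $Y=b+1$. The element
\[
W=XY+YX=g+g'
\]
is central in $kG$ and lies in $J^2$. It satisfies $W^q=z+z=0$.

Write $k\langle g\rangle=k[\gamma]/(\gamma^{2q})$, with $\gamma=g+1$. In this
ring $W$ is a unit times $\gamma^2$, and conjugation by $a$ is the automorphism
$\gamma\mapsto\gamma+W$. We have
\[
(\gamma+W)^i-\gamma^i\equiv i\gamma^{i-1}W\pmod{\gamma^{i+2}} .
\]
So an element whose lowest term in $\gamma$ has odd degree $i<2q-1$ is not
invariant: its difference from its conjugate has lowest term of degree
$i+1<2q$. Starting from the invariant element $1+z=\gamma^q$, we can therefore
cancel lowest terms by subtracting scalar multiples of positive powers of $W$,
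until what is left is divisible by $\gamma^{2q-1}$. Since $X^2$ and $Y^2$ lie in
$\{0,1+z\}$, there are polynomials $f_1$ and $f_2$ over $k$ with
\[
X^2\equiv Wf_1(W)\quad\text{and}\quad Y^2\equiv Wf_2(W)\pmod{J^{2q-1}} .
\]

The degree $2$ part of $R_c$ is $J^2/J^{2q-1}$. So if $B$ is the algebra of
Lemma~\ref{le:clifford} with $m=1$, $a_i=uf_i(h^2u)$ and $b_{12}=1$, then
\[
\xi_1\mapsto XT,\qquad\xi_2\mapsto YT,\qquad u\mapsto WT^2
\]
defines a map $B\to R_c$ that kills $u^q$. It is surjective modulo $h$, since
$\gr kG$ is generated by the classes of $X$ and $Y$. Hence it is surjective, and
$B$ is the required lift.

(b) Here the weights are $1$, repeated $2m$ times, and $2$. So $t=2m+3$. The
central involution $z$ has weight $2$, and Proposition~\ref{pr:cyclic-normal}
gives $\gn(kG)\geq2m+1$. For $1\leq i,j\leq2m$, write $g_i^2=z^{\varepsilon_i}$
and $[g_i,g_j]=z^{b_{ij}}$, with exponents in $\{0,1\}$. The matrix $(b_{ij})$
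is invertible modulo $2$, and
\[
X_i^2=\varepsilon_i(1+z),\qquad X_iX_j+X_jX_i\equiv b_{ij}(1+z)\pmod{J^3}.
\]
Lemma~\ref{le:clifford} applies with $q=2$, $c=1$ and $a_i=\varepsilon_iu$,
using $\xi_i\mapsto X_iT$ and $u\mapsto(1+z)T^2$. Thus
$\gen(kG)\leq t-2=2m+1$.
\end{proof}

Part (a) shows that the semidihedral and generalized quaternion groups have
smaller ghost number than the cyclic group of the same order. This was left open
in~\cite{AG1}. Our lifts can also be multiplied together.

\begin{cor}\label{co:products}
Let $G=H_1\times\cdots\times H_n$, where each $H_i$ is a non-trivial cyclic
$2$-group or one of the groups in Theorem~\ref{th:two-groups}. Put
$\delta=\min_i\bigl(t(H_i)-\gn(kH_i)\bigr)$. Then
$\gn(kG)=\gen(kG)=t(G)-\delta$.
\end{cor}

\begin{proof}
For each $H_i$, the ghost number was obtained from
Proposition~\ref{pr:cyclic-normal}. The cyclic subgroup that we used is also
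normal in $G$. Since $H_i$ is a retract of $G$, the function $\ord$ on $kG$
restricts to the one on $kH_i$. Hence $\gn(kG)\geq t(G)-\delta$. If $\delta=1$,
we are done by Lemma~\ref{le:known}(a).

Otherwise, the lifts constructed above have order at least $c=2\delta-3\geq1$.
Reduce them modulo $h^c$, and let $B$ be their tensor product over $\Lambda_c$.
The algebra $R_c$ for $G$ is the tensor product of those for the $H_i$, and
conditions (i) and (iii) pass to tensor products. In characteristic $2$, a
tensor product of Clifford algebras is the Clifford algebra of the orthogonal
sum. So the ring in (ii) is the Clifford algebra of a non-degenerate form of
even dimension, possibly zero, over a field of rational functions, and it is
simple. Now Theorem~\ref{th:criterion} gives $\gen(kG)\leq t(G)-\delta$.
\end{proof}

\subsection{A lower bound for all $p$-groups}\label{ss:lower}

To get the most out of Proposition~\ref{pr:cyclic-normal}, we need a cyclic
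normal subgroup whose generator has small weight. The following lemma supplies
the estimate. Write $m_i=\dim\fg_i$, where $\fg_i=\Gamma_i/\Gamma_{i+1}$, and
interpret $\fg_{i/p}$ as zero when $p\nmid i$.

\begin{lem}\label{le:weights}
Let $p$ be odd.
\begin{enumerate}[(a)]
\item If $v\geq2$ and $m_{v-1}=0$, then the $p$-power map
$\fg_{i/p}\to\fg_i$ is surjective for every $i\geq v$.
\item If $w$ is a positive integer with $\sum_{w/p\leq i<w}m_i\geq2$, then
$(p-1)\sum_{i<w}i\,m_i\geq2(w-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\fh$ be the ordinary Lie subalgebra of $\fg$ generated by $\fg_1$. By
Theorem~\ref{th:jennings}(c), $\fg$ is spanned by the homogeneous elements of
$\fh$ and their iterated $p$-th powers. The identity
$\ad(x^{[p]})=(\ad x)^p$ then gives $[\fg,\fg]\subseteq\fh$. Since
$\fh_{i+1}=[\fh_i,\fg_1]$ and $\fh_{v-1}=0$, we have $\fh_i=0$ for $i\geq v$.
For such $i$, the space $\fg_i$ is therefore spanned by $p$-th powers of
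elements of $\fg_{i/p}$. The $p$-power map on $\fg_{i/p}$ is additive, because
the correction terms in Jacobson's formula lie in $[\fg,\fg]\cap\fg_i=0$. So it
is surjective.

(b) We use induction on $w$. The hypothesis forces $w\geq2$, so
$v=\lceil w/p\rceil$ is smaller than $w$. The terms with $v\leq i<w$ contribute
at least $2(p-1)v$ to $(p-1)\sum_{i<w}i\,m_i$. Since
$2(p-1)v+2(v-1)\geq2(w-1)$, it is enough to prove that
\[
(p-1)\sum_{i<v}i\,m_i\geq2(v-1).
\]
This is clear if $v=1$ or $m_{v-1}\neq0$. In the remaining case, (a) gives
\[
2\leq\sum_{v\leq i<w}m_i\leq\sum_{v/p\leq i<w/p}m_i\leq\sum_{v/p\leq i<v}m_i ,
\]
and the inductive hypothesis applies to $v$.
\end{proof}

\begin{thm}\label{th:lower}
For every non-trivial $p$-group $G$, we have $\gn(kG)\geq\lfloor t/2\rfloor$.
If $G$ is cyclic, then $\gn(kG)=\gen(kG)=\lfloor t/2\rfloor$.
\end{thm}

\begin{proof}
The cyclic case is due to~\cite{CCM}, and is also contained in
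Theorem~\ref{th:abelian}. For $p=2$, the inequality $\gn(kG)\geq t/2$ is proved
in~\cite[Section~4.5]{CW}. So assume that $p$ is odd and that $G$ is not cyclic.
Then $t$ is odd, and we must show that $\gn(kG)\geq(t-1)/2$.

The subgroups $G_i=\langle g_i,\dots,g_r\rangle$ form a series of normal
subgroups, with factors of order $p$, that refines the series of dimension
subgroups. Let $j\geq2$ be the least index for which $C=G_j$ is cyclic. Then
$g=g_j$ generates $C$, and we may choose $g_{j+i}=g^{p^i}$ for all $i\leq r-j$.
Put $w=w_j$ and $n=|C|$. Since
$(n+1)/2=1+\frac{p-1}{2}(1+p+\cdots+p^{r-j})$, we have
\[
(g-1)^{(n+1)/2}=X_j^{(p+1)/2}X_{j+1}^{(p-1)/2}\cdots X_r^{(p-1)/2}.
\]
This is one of the monomials of Theorem~\ref{th:jennings}(a), so the value of
$\ord$ on it is $w+\frac{p-1}{2}\sum_{i\geq j}w_i$.
Proposition~\ref{pr:cyclic-normal} now gives
\[
\gn(kG)\geq\frac{t-1}{2}+\frac{p-1}{2}\sum_{i<j}w_i-(w-1).
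\]
It remains to show that
\begin{equation}\label{eq:needed}
(p-1)\sum_{i<j}w_i\geq2(w-1).
\end{equation}

This is immediate if $w_{j-1}\geq w-1$. Otherwise $m_{w-1}=0$ and
$C=\Gamma_w$. By Lemma~\ref{le:weights}(a), $p$ divides $w$, and there is an
$x\in\Gamma_{w/p}$ with $x^p\in g\Gamma_{w+1}$. Then $x^p$ generates $C$, so
$\langle x\rangle$ is a cyclic subgroup of $\Gamma_{w/p}$ that contains $C$ with
index $p$. The group $\Gamma_{w/p}$ is one of the $G_i$ and properly contains
$C$, so it also contains $G_{j-1}$. Now $G_{j-1}$ contains $C$ with index $p$
and is not cyclic, so it differs from $\langle x\rangle$. Therefore
$|\Gamma_{w/p}:\Gamma_w|\geq p^2$. This is the hypothesis of
Lemma~\ref{le:weights}(b), whose conclusion is~\eqref{eq:needed}.
\end{proof}

\subsection{Ghost numbers of groups of a given order}\label{ss:order}

Now that the ghost number of an elementary abelian group is known, the
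comparison with other groups of the same order is short.

\begin{cor}\label{co:order}
If $G$ has order $p^r$, with $r\geq1$, then
\[
(r-1)(p-1)+\lfloor p/2\rfloor=\gn(kC_p^r)\leq\gn(kG)\leq\gn(kC_{p^r})
=\lfloor p^r/2\rfloor .
\]
If $p\geq5$, then $\gn(kG)=\gn(kC_p^r)$ only when $G$ is elementary abelian.
\end{cor}

\begin{proof}
The two equalities are instances of Theorem~\ref{th:abelian}, and the second
inequality is \cite[Theorem~1.1(1)]{AG1}. For the first inequality, note that
$g_r$ is central of order $p$. By Proposition~\ref{pr:cyclic-normal} and
Theorem~\ref{th:jennings}(a),
\[
\gn(kG)\geq t-\lceil p/2\rceil w_r
=1+(p-1)\sum_{i<r}w_i+\bigl(\lfloor p/2\rfloor-1\bigr)w_r .
\]
All of the weights are at least $1$, so the right-hand side is at least
$(r-1)(p-1)+\lfloor p/2\rfloor$. If $p\geq5$, equality forces every weight to be
$1$. Then $\Gamma_2=1$, and $G$ is elementary abelian.
\end{proof}

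The last statement fails for $p=2$, by Theorem~\ref{th:two-groups}(b).

\begin{rmk}
Let $p\geq5$. By Corollary~\ref{co:order}, a group of order at least $p^3$ has
ghost number at least $5(p-1)/2$, and $\gn(kC_{p^2})=(p^2-1)/2$ is larger than
this. So the three smallest ghost numbers of non-trivial $p$-groups are
$(p-1)/2$, $3(p-1)/2$ and $5(p-1)/2$, attained by $C_p$, $C_p^2$ and $C_p^3$.
This determines the numbers called $l_2$ and $l_3$ in~\cite[Section~4.8]{CW}.
\end{rmk}

\end{document}
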